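# Short proofs of the Freund–Uftring theorems on the uniform Kruskal theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Freund and Uftring proved that the uniform Kruskal theorem for finitely generated data types is equivalent to Kruskal's theorem for trees of bounded branching. They also proved a dichotomy: a natural variant is weak over $\mathsf{RCA}_0$, but equivalent to $\Pi^1_1$-comprehension over $\mathsf{RCA}_0+\mathsf{CAC}$. We give simpler proofs of both results at full strength. A Cantor-style diagonalization replaces the imported theorems on the ascending descending sequence principle. The general monotonicity theorem for dilators is not needed, and one tree coding replaces two.

## 1. Introduction

A normal PO-dilator $W$ describes a partially ordered recursive data type $\mathcal TW$ (see §2). The *uniform Kruskal theorem* for a class of dilators says that $\mathcal TW$ is a well partial order (wpo) for every normal $W$ in the class. We use the following abbreviations.

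- $\mathsf{UKT}$: the uniform Kruskal theorem for all WPO-dilators.
- $\psi$: the uniform Kruskal theorem for WPO-dilators with $W(1)$ finite, where $1$ is the one-point order.
- $\mathsf{WO}$: the order $\omega^{\omega^\omega}$ is well founded.
- $\mathsf{HIG}$: the words over any finite alphabet form a wpo under the scattered subword order.
- $\mathsf{IPP}$: every finite colouring of $\mathbb N$ has an infinite colour class.
- $\mathsf{CAC}$: every infinite partial order has an infinite chain or antichain.
- $\mathsf{PROD}$: the product of any two wpos is a wpo.

### Known results

Freund, Rathjen and Weiermann [FRW, Theorem 5.12] proved that $\mathsf{UKT}$ is equivalent to $\Pi^1_1$-comprehension over $\mathsf{RCA}_0+\mathsf{CAC}$. Uftring [U] later removed $\mathsf{CAC}$ from the base theory. The two main results of Freund and Uftring [FU] concern finiteness restrictions.

**Theorem A** ([FU, Theorem 2.5]). *Over $\mathsf{RCA}_0$ the following are equivalent.*

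*(i) The uniform Kruskal theorem for finite monotone PO-dilators.*

*(ii) For every $n$, the finite ordered trees in which each vertex has fewer than $n$ children form a wpo.*

**Theorem B** ([FU, Theorems 3.5 and 3.9]).

*(a) Every $\Pi^1_2$-theorem of $\mathsf{RCA}_0+\psi$ is provable in $\mathsf{RCA}_0+\mathsf{WO}$, and hence in $\mathsf{ACA}_0$.*

*(b) $\mathsf{RCA}_0+\mathsf{IPP}+\psi$ proves $\mathsf{WO}$.*

*(c) Over $\mathsf{RCA}_0+\mathsf{CAC}$, the statement $\psi$ is equivalent to $\Pi^1_1$-comprehension.*

The proofs in [FU] are the only earlier ones known to me.

### What is new

We remove four components of those proofs.

1. **The imported computability theory.** The proof of B(a) in [FU] uses Tennenbaum's theorem that the ascending descending sequence principle $\mathsf{ADS}$ fails in the computable sets. Its usual proof is a priority argument. To obtain it in $\mathsf{RCA}_0$, [FU, Lemma 3.7] combines theorems of [HS] and [HSS] that derive a hyperimmunity principle from $\mathsf{ADS}$. We prove what is needed from a one-line recursion (Lemma 1).

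2. **The monotonicity theorem.** [FU, Proposition 2.1] shows in three stages that every WPO-dilator is monotone. We bound the arities first, after which monotonicity is a statement about the two-element chain (Lemma 2).

3. **Labelled trees.** The proof of Theorem A in [FU] codes terms by labelled trees, builds an antichain of trees, and uses it in a second coding to remove the labels. We record a constructor by the *position* of one marker. This needs no antichain and only one coding.

4. **The interlocking recursion and induction in B(c).** We obtain the required map from initiality.

We keep three ideas of [FU]: the passage to a computable submodel, the use of normality to bound arities, and the dilators that give the lower bounds. Reducing labels to tree structure goes back to Kruskal [K]. The lexicographic order in Lemma 1 is borrowed from the proof in [HS] that $\mathsf{ADS}$ implies the cohesive principle.

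Theorems A, B(a) and B(b) are proved from the construction of $\mathcal TW$ and textbook facts about subsystems of arithmetic. The classical equivalence $\mathsf{HIG}\leftrightarrow\mathsf{WO}$, which [FU] quotes, is proved in the appendix. For B(c) we prove $\psi\leftrightarrow\mathsf{UKT}$ and then quote the theorem of [FRW], as [FU] does. No result of [FU] is used.

## 2. Definitions

We work in $\mathsf{RCA}_0$, except when discussing models. All inductions are on $\Sigma^0_1$ or $\Pi^0_1$ formulas.

A sequence $(x_i)$ in a partial order is *bad* if there are no $i<j$ with $x_i\le x_j$. A *wpo* is a partial order without infinite bad sequences. A *quasi embedding* is a map that reflects the order, and an *embedding* also preserves it. An order that quasi embeds into a wpo is a wpo. The sum $X+Y$ is the disjoint union with incomparable summands. The sum of two wpos is a wpo.

A *PO-dilator* is a functor $W$ on partial orders and quasi embeddings that preserves embeddings and assigns a finite support $\operatorname{supp}\sigma\subseteq X$ to each $\sigma\in W(X)$. We require $\operatorname{supp}W(f)(\sigma)=f[\operatorname{supp}\sigma]$. For embeddings $f$ we also require the *support condition*
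$$\operatorname{rng}W(f)=\{\sigma:\operatorname{supp}\sigma\subseteq\operatorname{rng}f\}.$$
The dilator $W$ is

- a *WPO-dilator* if it maps wpos to wpos;
- *normal* if $\sigma\le\tau$ implies that each element of $\operatorname{supp}\sigma$ is $\le$ some element of $\operatorname{supp}\tau$;
- *monotone* if $f\le g$ pointwise implies $W(f)\le W(g)$ pointwise.

Fix one representative of each isomorphism type of finite partial orders. A *constructor* (an element of the trace of $W$) is a pair $\gamma=(c,\rho)$, where $c$ is such a representative and $\rho\in W(c)$ has support $c$. Its *arity* is the size of $c$. The dilator is *finite* if it has finitely many constructors.

For a quasi embedding $f:c\to X$, put $\gamma[f]=W(f)(\rho)$. This element has support $\operatorname{rng}f$. By the support condition, every element of $W(X)$ has the form $\gamma[f]$ with $f$ an embedding.

A *Kruskal fixed point* of a normal $W$ is a partial order $X$ with a bijection $\kappa:W(X)\to X$ such that
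$$\kappa(\sigma)\le\kappa(\tau)\iff\sigma\le\tau\ \text{ or }\ \kappa(\sigma)\le x\text{ for some }x\in\operatorname{supp}\tau.\tag{K}$$

We use the formalization of [FRW, §§2–3]. There $\mathsf{RCA}_0$ constructs a Kruskal fixed point $(\mathcal TW,\kappa)$ that is *initial*; in particular, it quasi embeds into every Kruskal fixed point of $W$. It is a system of finite terms. Each term has a fixed normal form
$$\gamma(f):=\kappa(\gamma[f]),$$
where $f:c\to\mathcal TW$ is an embedding whose values are the immediate subterms. Two rules follow at once from (K):

- **(S)** $f(x)\le\gamma(f)$ for all $x\in c$.
- **(M)** If $W$ is monotone and $f\le g$, then $\gamma(f)\le\gamma(g)$.

An ordered tree is the list $\langle t_1,\dots,t_k\rangle$ of its immediate subtrees. The trees in A(ii) form the set $\mathbb T_n$. For $s=\langle s_1,\dots,s_j\rangle$ and $t=\langle t_1,\dots,t_k\rangle$, the relation $s\trianglelefteq t$ holds if and only if

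- $s\trianglelefteq t_i$ for some $i$, or
- there is a strictly increasing $h$ with $s_i\trianglelefteq t_{h(i)}$ for all $i$.

If $s\trianglelefteq t$, then $s$ has at most as many vertices as $t$.

## 3. Proof of Theorem A

**(i) ⇒ (ii).** Let $W(X)$ consist of the lists over $X$ of length less than $n$. Put $\vec x\le\vec y$ if some strictly increasing $h$ satisfies $x_i\le y_{h(i)}$ for all $i$. Maps act entrywise, and the support of a list is its set of entries. This is a finite, monotone, normal PO-dilator.

Define $F:\mathbb T_n\to\mathcal TW$ by $F\langle t_1,\dots,t_k\rangle=\kappa\langle Ft_1,\dots,Ft_k\rangle$. The two alternatives in (K) are the two clauses defining $\trianglelefteq$. So $Fs\le Ft$ implies $s\trianglelefteq t$, by induction on $t$. Hence $\mathbb T_n$ is a wpo.

**(ii) ⇒ (i).** Let $W$ be normal and monotone, with constructors $\gamma_1,\dots,\gamma_m$. Let $r\ge2$ bound their arities. For each constructor $(c,\rho)$, name the points of $c$ as $1,\dots,k$.

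Write $\bullet=\langle\rangle$ for the leaf, and call $\langle\bullet\rangle$ the *marker*. Define $G:\mathcal TW\to\mathbb T_{m+r+1}$ by
$$G(\gamma_l(f))=\big\langle\ \underbrace{\bullet,\dots,\bullet,\langle\bullet\rangle,\bullet,\dots,\bullet}_{m\text{ entries, marker in place }l},\ \underbrace{G(f(1)),\dots,G(f(k)),\bullet,\dots,\bullet}_{r\text{ entries}}\ \big\rangle .$$

It suffices to show that $G(s)\trianglelefteq G(t)$ implies $s\le t$. We use induction on $t$. Write $s=\gamma_l(f)$ and $t=\gamma_{l'}(g)$.

Suppose $G(s)$ embeds into an immediate subtree of $G(t)$. Since $G(s)$ has at least three vertices, this subtree is neither a leaf nor the marker. So it is some $G(g(i))$. The induction hypothesis and (S) give $s\le g(i)\le t$.

Otherwise the immediate subtrees embed along a strictly increasing $h$. Both roots have exactly $m+r$ children, so $h$ is the identity. The marker does not embed into a leaf, so $l=l'$. Thus $G(f(i))\trianglelefteq G(g(i))$ for all $i$. The induction hypothesis gives $f\le g$, and (M) gives $s\le t$. ∎

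## 4. Proof of Theorem B(a)

**Lemma 1.** *If there is a set $Z$ that computes every function $\mathbb N\to\mathbb N$, then $\mathsf{PROD}$ fails.*

*Proof.* Let $\Phi_e$ be the $e$-th partial $Z$-computable function. Say that $\Phi_e(i)$ *has appeared by stage $s$* if it is computed within $s$ steps and $e,i,\Phi_e(i)<s$. Define binary sequences $b_s$ by recursion on $s$:
$$b_s(e)=1-b_{\Phi_e(i)}(e)\quad\text{for the largest $i$ such that $\Phi_e(i)$ has appeared by stage $s$.}$$
If there is no such $i$, put $b_s(e)=0$. In particular $b_s(e)=0$ for $e\ge s$, so this is a primitive recursion on finite strings.

Let $L$ be the linear order on $\mathbb N$ that compares $s$ and $t$ by comparing $b_s$ and $b_t$ lexicographically, with ties broken by the usual order.

Suppose that $f$ is a strictly ascending or strictly descending sequence in $L$. By hypothesis $f=\Phi_e$ for some $e$. The initial segments of $b_{f(i)}$ of length $e+1$ form a weakly monotone sequence in a finite linear order. By $\Sigma^0_1$-induction this sequence has a least and a greatest value, so it is eventually constant. Hence there are $i_0$ and $d$ with
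$$b_{f(i)}(e)=d\quad\text{for all }i\ge i_0 .$$
Since $f$ is injective, there is a $j\ge i_0$ such that $\Phi_e(i_0)$ has appeared by stage $f(j)$. The recursion then gives, for some $i\ge i_0$,
$$d=b_{f(j)}(e)=1-b_{f(i)}(e)=1-d,$$
a contradiction.

So $L$ and its reverse $L^*$ are both wpos. But $(0,0),(1,1),(2,2),\dots$ is bad in $L\times L^*$. ∎

**Lemma 2.** *If $\mathsf{PROD}$ fails, then every normal WPO-dilator $W$ has only constructors of arity at most one, and is monotone.*

*Proof.* Let $(a_i,b_i)_i$ be a bad sequence in a product $A\times B$ of wpos. Suppose that $\gamma=(c,\rho)$ is a constructor and that $x,y\in c$ are distinct. Let
$$f_i:c\to A+B+c$$
send $x$ to $a_i$, send $y$ to $b_i$, and fix the other points. These maps are quasi embeddings into a wpo, so $\gamma[f_i]\le\gamma[f_j]$ for some $i<j$. The support of $\gamma[f_j]$ meets $A$ only in $a_j$ and meets $B$ only in $b_j$. Normality gives $a_i\le a_j$ and $b_i\le b_j$, a contradiction.

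So each element of $W(X)$ is a constant or has the form $u[x]$, with $u$ a unary constructor and $x\in X$. The map $W(f)$ preserves each constant and sends $u[x]$ to $u[f(x)]$. For monotonicity it thus suffices to show that $x<y$ implies $u[x]\le u[y]$, in any partial order.

Since $W$ preserves embeddings, this inequality is equivalent to $u[0]\le u[1]$ in $W(\{0<1\})$. So it holds for all pairs $x<y$ in all orders as soon as it holds for one. It holds for some pair $i<j$ in $\mathbb N$, because $W(\mathbb N)$ is a wpo. ∎

**Lemma 3.** *If $\mathsf{PROD}$ fails and $\mathsf{HIG}$ holds, then $\psi$ holds.*

*Proof.* Let $W$ be a normal WPO-dilator with $W(1)$ finite. By Lemma 2, its constructors are constants or unary. They give distinct elements of $W(1)$, so they form a finite alphabet. Every term has the form $u_1(\cdots u_k(a)\cdots)$ with unary $u_i$ and a constant $a$. Spell it as the word $u_1\cdots u_ka$.

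Suppose that the word of $s$ is a subword of the word of $t$. Then both end in the same constant, and the second arises from the first by inserting unary letters. By Lemma 2, (S) and (M), each unary $u$ acts on $\mathcal TW$ as an order-preserving map with $x\le u(x)$. So each insertion weakly increases the term, and $s\le t$.

Thus spelling is a quasi embedding, and $\mathcal TW$ is a wpo by $\mathsf{HIG}$. ∎

*Proof of B(a).* Suppose that $\mathsf{RCA}_0+\psi$ proves $\forall Z\,\theta(Z)$, where $\theta$ is $\Sigma^1_1$. Let $\mathcal M\models\mathsf{RCA}_0+\mathsf{WO}$, and let $Z$ be a set of $\mathcal M$. Let $\mathcal N$ have the same numbers as $\mathcal M$, and those sets that $\mathcal M$ considers computable in $Z$. It is standard that $\mathcal N\models\mathsf{RCA}_0$ [S2, §§VIII.1, IX.1].

By Lemma 1, $\mathsf{PROD}$ fails in $\mathcal N$. The $\Pi^1_1$-statement $\mathsf{WO}$ passes down to $\mathcal N$, so $\mathcal N\models\mathsf{HIG}$ by the appendix. Lemma 3 gives $\mathcal N\models\psi$, and hence $\mathcal N\models\theta(Z)$. As $\theta$ is $\Sigma^1_1$, we get $\mathcal M\models\theta(Z)$. The claim follows by the completeness theorem. ∎

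## 5. Proof of Theorem B(b) and (c)

*Proof of B(b).* Let $\Sigma$ be a finite alphabet with the discrete order. Put $W(X)=\{\ast\}+\Sigma\times X$, where $\ast$ has empty support, $(a,x)$ has support $\{x\}$, and maps act on $x$. This PO-dilator is normal, and $W(1)$ is finite. By $\mathsf{IPP}$, every infinite sequence in $W(X)$ has an infinite subsequence that is constantly $\ast$ or has constant first component. So $W$ is a WPO-dilator, and $\psi$ makes $\mathcal TW$ a wpo.

Define $F:\Sigma^*\to\mathcal TW$ by $F(\text{empty word})=\kappa(\ast)$ and $F(aw)=\kappa(a,Fw)$. By (K), the inequality $Fv\le Fw$ leaves three possibilities:

- both words are empty;
- $v=av'$ and $w=aw'$ with $Fv'\le Fw'$;
- $w=aw'$ with $Fv\le Fw'$.

By induction on $w$, it follows that $v$ is a subword of $w$. This proves $\mathsf{HIG}$, and the appendix gives $\mathsf{WO}$. ∎

**Lemma 4.** *If $\mathsf{PROD}$ holds, then $\psi$ is equivalent to $\mathsf{UKT}$.*

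*Proof.* Clearly $\mathsf{UKT}$ implies $\psi$. Assume $\psi$, and let $W$ be a normal WPO-dilator. As in [FU], put
$$W'(X)=\{0\}+\{1\}+\{(x,y,\sigma)\in X\times X\times W(X):x\ne y\}.$$
The triples carry the product order. Quasi embeddings are injective, so they act on triples componentwise. The elements $0,1$ are constants, and $(x,y,\sigma)$ has support $\{x,y\}\cup\operatorname{supp}\sigma$. Then $W'$ is a normal PO-dilator, and it preserves wpos by $\mathsf{PROD}$. Since $W'(1)$ has two elements, $T'=\mathcal TW'$ is a wpo.

Let $\kappa':W'(T')\to T'$ be its bijection, and put $p=\kappa'(0)$ and $q=\kappa'(1)$. Define an injection
$$\pi:W(T')\to T',\qquad\pi(\sigma)=\kappa'(p,q,\sigma).$$
By (K), no $\pi(\sigma)$ lies below $p$ or $q$. So (K) for $\kappa'$ yields
$$\pi(\sigma)\le\pi(\tau)\iff\sigma\le\tau\ \text{ or }\ \pi(\sigma)\le x\text{ for some }x\in\operatorname{supp}\tau .$$

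Define $S\subseteq T'$ by recursion on subterms: $t\in S$ if and only if $t=\pi(\sigma)$ with $\operatorname{supp}\sigma\subseteq S$. The support condition identifies $W(S)$ with $\{\sigma\in W(T'):\operatorname{supp}\sigma\subseteq S\}$. Thus $\pi$ restricts to a bijection $W(S)\to S$, which makes $S$ a Kruskal fixed point of $W$. By initiality, $\mathcal TW$ quasi embeds into the wpo $S$. ∎

*Proof of B(c).* We recall why $\mathsf{CAC}$ implies $\mathsf{PROD}$ (see [CMS]). Given a sequence $(a_i,b_i)_i$ in a product of wpos, put $i\sqsubseteq j$ if $i\le j$ and $a_i\le a_j$. An infinite antichain would give a bad subsequence of $(a_i)$, so there is an infinite chain. It contains $i<j$ with $b_i\le b_j$, so the sequence is not bad.

By Lemma 4, $\mathsf{RCA}_0+\mathsf{CAC}$ proves $\psi\leftrightarrow\mathsf{UKT}$. By [FRW, Theorem 5.12], it proves that $\mathsf{UKT}$ is equivalent to $\Pi^1_1$-comprehension. ∎

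## 6. A by-product

Working with $\mathsf{PROD}$ in place of $\mathsf{ADS}$ makes the two sides of the dichotomy complementary.

**Corollary.** *$\mathsf{RCA}_0+\mathsf{IPP}$ proves the following. If $\mathsf{PROD}$ holds, then $\psi$ is equivalent to $\Pi^1_1$-comprehension. If $\mathsf{PROD}$ fails, then $\psi$ is equivalent to $\mathsf{WO}$.*

*Proof.* The first claim follows from Lemma 4 and Uftring's theorem [U, Theorem 1] that $\mathsf{UKT}$ is equivalent to $\Pi^1_1$-comprehension over $\mathsf{RCA}_0$. The second follows from Lemma 3, Theorem B(b) and the appendix. ∎

## Appendix. $\mathsf{RCA}_0$ proves $\mathsf{HIG}\leftrightarrow\mathsf{WO}$

This equivalence is classical [dJP, SS, S1], and the proof is included only for completeness. The use of patterns follows Murthy and Russell [MR].

Ordinals are written in Cantor normal form. A natural sum of powers of $\omega$ decreases when one summand is replaced by finitely many smaller powers.

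**$\mathsf{WO}$ implies $\mathsf{HIG}$.** Fix a finite alphabet $\Sigma$. A *pattern* is a product $P=E_1\cdots E_k$ in which each factor is a letter or has the form $A^*$ with $A\subseteq\Sigma$. It denotes a decidable set of words. Its rank $\operatorname{rk}P<\omega^\omega$ is the natural sum of the ordinals $\omega^{|A|}$ over its starred factors.

*Claim.* From $w\in P$ one can compute finitely many patterns of smaller rank that cover all words of $P$ not containing $w$ as a subword.

Write $w=w_1\cdots w_k$ according to the factors. For each starred factor $E_i=A^*$, with $w_i=a_1\cdots a_m$, and each $1\le j\le m$, form a pattern by replacing $E_i$ with
$$(A\setminus\{a_1\})^*\,a_1\,(A\setminus\{a_2\})^*\,a_2\cdots a_{j-1}\,(A\setminus\{a_j\})^* .$$
This lowers the rank. If $v=v_1\cdots v_k\in P$ does not contain $w$, then some $v_i$ does not contain $w_i$. So $E_i$ is starred, and greedy matching of $w_i$ in $v_i$ from the left fails at some letter $a_j$. Then $v_i$ has the displayed form. This proves the claim.

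Now let $z_0,z_1,\dots$ be a bad sequence of words. Let the list $S_0$ consist of the pattern $\Sigma^*$. Obtain $S_{r+1}$ from $S_r$ by replacing the first pattern to which $z_r$ belongs with the patterns that the claim gives for $w=z_r$. By $\Pi^0_1$-induction, $S_r$ covers all $z_j$ with $j\ge r$, so this is always possible. The natural sums $\bigoplus_{P\in S_r}\omega^{\operatorname{rk}P}$ strictly decrease in $\omega^{\omega^\omega}$, contradicting $\mathsf{WO}$.

**$\mathsf{HIG}$ implies $\mathsf{WO}$.** Put $\alpha_n=\omega^{\omega^n}$. A descending sequence in $\omega^{\omega^\omega}$ lies below some $\alpha_n$. So it suffices to give quasi embeddings $h_n$ of $\alpha_n$ into the words over $\{0,\dots,n\}$.

Let $h_0(k)$ consist of $k$ zeros. Each $\beta<\alpha_{n+1}=\alpha_n^{\,\omega}$ has base-$\alpha_n$ digits $\beta_1,\dots,\beta_k$, read off from its normal form. The leading digit $\beta_1$ is nonzero, and $k=0$ if $\beta=0$. Writing $\#$ for the letter $n+1$, put
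$$h_{n+1}(\beta)=h_n(\beta_1)\,\#\cdots h_n(\beta_k)\,\# .$$

We show by $\Pi^0_1$-induction that each $h_n$ reflects the order. This is clear for $h_0$. Suppose $h_{n+1}(\beta)$ is a subword of $h_{n+1}(\beta')$, where $\beta'$ has $k'$ digits. Counting the letters $\#$ gives $k\le k'$. If $k<k'$, then $\beta<\beta'$. If $k=k'$, the letters $\#$ are matched in order, so each $h_n(\beta_i)$ is a subword of $h_n(\beta_i')$. Then $\beta_i\le\beta_i'$ for all $i$, and so $\beta\le\beta'$. ∎
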